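\documentclass{amsbook}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}

\newcommand{\A}{\mathcal A}
\newcommand{\Ai}{\mathcal A_\infty}
\newcommand{\RM}{\mathcal R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

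\begin{document}
\frontmatter
\title{The Noncommutative Maslov Index and Eta-Forms without Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K56 (53D12, 58J28, 46L87)}
\keywords{Maslov index, eta-form, odd Chern character, Cayley transform}

\begin{abstract}
We give a closed formula for the $\eta$-form of a pair of Lagrangian projections over a $C^*$-algebra. We extend Wahl's formula for the Chern character of the Maslov index from pairwise transverse triples to all polygons of Lagrangians whose Kashiwara form has closed range. For arbitrary polygons we prove an identity of truncated $\eta$-forms with an explicit remainder. The remainder tends to zero under every bounded trace, and in all degrees for every smooth family. An example shows that the truncation cannot always be removed.
\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\chapter*{Introduction}

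This paper has two goals. The first is to compute the $\eta$-forms that Wahl \cite{w1} attaches to pairs of Lagrangian submodules over a $C^*$-algebra. The second is to free her formula for the Chern character of the Maslov index from the transversality hypothesis, even when the intersections of the Lagrangians jump.

Cappell, Lee and Miller \cite{clm} showed that the Maslov index of any triple of Lagrangian subspaces is a sum of three $\eta$-invariants of operators on the unit interval; see also \cite{kl}. Bunke and Koch \cite{bk} extended this to families, and Wahl to modules over a unital $C^*$-algebra $\A$ with a suitable dense subalgebra $\Ai$. Her theorem reads
\begin{equation}\tag{$*$}
\ch\tau(P_0,P_1,P_2)=[\eta(P_0,P_1)+\eta(P_1,P_2)+\eta(P_2,P_0)]\in H^{dR}_*(\Ai).
\end{equation}
Both extensions rest on an index theorem for a surface with cylindrical ends. Both assume that the Lagrangians are pairwise transverse, which makes the operators on the ends invertible. Wahl later related the triple index to a Maslov index for paths \cite{w2}. In \cite{w3} she returned to the subject and corrected an error in her earlier work.

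The definition of $\eta(P_0,P_1)$ needs some care. In \cite{w1} the boundary conditions are made constant by a path of unitaries $U_\ve$, which differs from $1$ only within distance $\ve$ of the end points. A heat trace is integrated over time, and then $\ve$ is sent to zero. The result depends on the paths (Cor.~\ref{dependence}), so Prop.~4.1.7 of the arXiv version of \cite{w1} does not hold as stated. We let $\ve\to0$ first and integrate afterwards, which gives a canonical form. Theorem~\ref{gauge} compares the two procedures. Their difference cancels in the sum $(*)$ for the compatible paths used in Wahl's proof, so her formula is a special case of ours. Only the abstract and the opening of \cite{w3} were available to us. We therefore cannot say how far it overlaps with \S\ref{secgauge} or with Theorem~B(1), and we claim no priority for the observation that the definition needs repair.

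\medskip
We now state the results. The Lagrangian projections over $\Ai$ are the matrices
$$P(u)=\frac12\begin{pmatrix}1&u^*\\u&1\end{pmatrix},\qquad u\in M_n(\Ai)\text{ unitary}.$$
To a pair $P_0=P(u_0)$, $P_1=P(u_1)$ we associate the unitary
$$V=V(P_0,P_1)=\begin{pmatrix}0&u_0^*\\u_1&0\end{pmatrix}.$$
We call the pair \emph{clean} if $\Ran P_0+\Ran P_1$ is closed. Transverse pairs are clean. For every pair and $0<\nu<1$ we define a form $\eta_\nu(P_0,P_1)$ by cutting off the time integral smoothly at times of order $\nu^{-2}$ (Def.~\ref{defeta}).

\begin{thA}
Put $r=\frac{1-\nu}{1+\nu}$ and $\Delta_s=(1-sV)(1-sV^*)$. For every pair,
$$\eta_\nu(P_0,P_1)=\frac1{\pi i}\sum_{k\ge0}\frac{k!}{(2k)!}\int_0^r(1-s^2)^{2k}
\tr\Big[(V-V^*)\Delta_s^{-1}\big(\Delta_s^{-1}V^*\di V\big)^{2k}\Big]ds .$$
This is twice the transgression of the odd Chern character along the M\"obius path $s\mapsto(V-s)(1-sV)^{-1}$. For a clean pair the time integral defining $\eta(P_0,P_1)$ converges absolutely, and the formula holds for $\eta(P_0,P_1)$ with $r=1$.
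\end{thA}

A \emph{polygon} is a cyclic sequence $(P_j)_{j\in\Z/m}$ of Lagrangian projections, $m\ge3$. Its Kashiwara form is a hermitian form $h$ on $\bigoplus_j\Ran P_j$. If $h$ has closed range, its signature is the Maslov index $\tau\in K_0(\A)$. In general we represent the form by an explicit selfadjoint matrix $\hat h$ (\S\ref{secmaslov}). The truncated $\eta$-form $\eta_\nu(\hat h)$ of this finite matrix (Def.~\ref{deffin}) then takes the place of $\ch\tau$. Its part of degree zero is $\frac2\pi\tr\arctan(\hat h/\nu)$.

\begin{thB}
For every polygon and every $0<\nu<1$,
$$\sum_{j\in\Z/m}\eta_\nu(P_j,P_{j+1})=\eta_\nu(\hat h)+\RM_\nu+\di\beta_\nu ,$$
with the explicit forms $\RM_\nu$ and $\beta_\nu$ of \eqref{rem}. Moreover:
\begin{enumerate}
\item The form $h$ has closed range if and only if all pairs $(P_j,P_{j+1})$ are clean. In that case all terms converge as $\nu\to0$, the remainder $\RM_\nu$ is $O(\nu)$, and
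$$\sum_j\eta(P_j,P_{j+1})=\ch1_{(0,\infty)}(\hat h)-\ch1_{(-\infty,0)}(\hat h)+\di\beta$$
for some form $\beta$. In particular $\ch\tau=[\sum_j\eta(P_j,P_{j+1})]$ in $H_*^{dR}(\Ai)$.
\item For every polygon and every bounded positive trace $\phi$ on $\A$, in degree zero,
$$\phi(\sgn h)=\sum_j\lim_{\nu\to0}\phi\big(\eta_\nu(P_j,P_{j+1})\big).$$
\item Let $\Ai=C^\infty(B)$ for a closed manifold $B$. For every polygon and every $\ve>0$, in all degrees,
$$\|\RM_\nu\|_{L^1(B)}=O(\nu^{1-\ve}).$$
If $B$ and the $P_j$ are real analytic, then all the $\eta$-forms and $\beta_\nu$ converge in $L^1$, and $\sum_j\eta(P_j,P_{j+1})=\eta(\hat h)+\di\beta$ as currents.
\end{enumerate}
\end{thB}

In (1) nothing is assumed about non-consecutive pairs. In (2) and (3) nothing is assumed about the intersections. Prop.~\ref{density} adds a noncommutative result in positive degree which needs no spectral gap.

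One would like to have $(*)$ itself for all triples. This is impossible, even if $K_0(\A)$ is replaced by a larger group.

\begin{thC}
On every closed oriented surface $B$ there is a smooth family of triples in $\C^4$ for which $\int_B\sum_j\eta_\nu(P_j,P_{j+1})$ is unbounded as $\nu\to0$.
\end{thC}

By Theorem B(3), $\int_B\eta_\nu(\hat h)$ then diverges as well, and the difference of the two integrals tends to zero. One case is left open. For general $\Ai$ and polygons that are not clean we prove the identity of Theorem~B, but not that $\RM_\nu$ tends to zero in positive degree.

\medskip
The proofs use no index theorem. The passage from superconnections to Cayley transforms by a Laplace transform is due to Quillen \cite{q}. Related descriptions of $\eta$-forms are given by Melrose and Rochon \cite{mr} and by Scott \cite{sc}. The degree zero part of Theorem~A for $\A=\C$ is the formula of Lesch and Wojciechowski \cite{lw}. Quadratic forms for polygons of Lagrangian subspaces are studied by Thomas \cite{th}. Wittmann \cite{wi} constructed $\eta$-forms as currents when one simple eigenvalue crosses zero transversally; for Chern character currents see also \cite{ci}. The volume estimate behind B(3) adapts an idea of Yomdin \cite{y}.

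\section*{Summary}

Chapter 1 introduces transgression forms and the Maslov index of a polygon. In Chapter~2 we define the $\eta$-form, prove Theorem~A and determine the dependence on the superconnection. In Chapter~3 we derive Theorem~B from Stokes' theorem for one family of unitaries with three parameters, and we prove Theorem~C. Chapter~4 contains the estimates from real and complex analysis used on the way.

\section*{Notation and conventions}

As in \cite[\S1.3.3]{w1}, $\Ai$ is the projective limit of unital involutive Banach algebras $\A_i\subset\A$. It is dense in each $\A_i$, and each $\A_i$ is closed under the holomorphic functional calculus in $\A$. The same closure property then holds for $M_N(\A_i)$ and $M_N(\Ai)$ \cite[Prop.~1.3.4]{w1}. In particular a unitary $V\in M_N(\Ai)$ satisfies $|V^l|\le C_\delta e^{\delta|l|}$ in $M_N(\A_i)$ for all $l\in\Z$ and $\delta>0$.

Let $(\hat\Omega_*\Ai,\di)$ be the universal differential algebra. Traces take values in its quotient by the closed span of the supercommutators. We write $\alpha\equiv\beta$ if $\alpha-\beta$ lies in the range of $\di$. Estimates are made in an arbitrary one of the Banach algebras $\hat\Omega_{\le l}\A_i$, with constants depending on $i$ and $l$. This suffices by \cite[Prop.~1.3.5]{w1}. For $\Ai=C^\infty(B)$ we map to ordinary differential forms. For a projection $p$,
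$$\ch p=\sum_k\frac{(-1)^k}{k!}\tr p(\di p)^{2k}.$$
Finally $I_0=\diag(i,-i)\in M_{2n}(\C)$, and $c(K)=(1+iK)(1-iK)^{-1}$ for selfadjoint $K$. Numbers of statements in \cite{w1} refer to the arXiv version.

\chapter{Preliminaries}

\section{Transgression forms}

Let $g$ be a smooth map from a manifold $\Sigma$, possibly with corners, to the invertible elements of $M_N(\Ai)$. With $\mathbf d=d_\Sigma+\di$, the odd Chern character is
$$\ch(g)=\frac1{2\pi i}\sum_{k\ge0}\frac{k!}{(2k+1)!}\tr(g^{-1}\mathbf dg)^{2k+1}.$$
Before integrating over $\Sigma$ we move the differentials of $\Sigma$ to the left. For a path the integral is
$$\cs(g)=\frac1{2\pi i}\sum_{k\ge0}\frac{k!}{(2k)!}\int\tr\big[g^{-1}\partial_sg\,(g^{-1}\di g)^{2k}\big]ds .$$
It is additive under direct sums and concatenation, and invariant under conjugation by a fixed complex matrix. We write $\cs_+$ for its part of positive degree. The following facts are standard, see \cite{g}.

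\begin{lem}\label{stokes}
\begin{enumerate}
\item For a compact oriented surface $\Sigma$ we have $\cs(g|_{\partial\Sigma})=-\di\int_\Sigma\ch(g)$.
\item $\ch(g^{-1})=-\ch(g)$. In particular $\cs$ vanishes on paths of involutions.
\item For a projection $p$, the loop $g=zp+1-p$, $|z|=1$, has $\cs(g)=\ch p$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $\theta=g^{-1}\mathbf dg$ satisfies $\mathbf d\theta=-\theta^2$, and the traces of its positive even powers vanish. Hence $\ch(g)$ is $\mathbf d$-closed, which gives (1). Statement (2) follows from $g\,\mathbf d(g^{-1})=-g\theta g^{-1}$.

In (3) put $z=e^{2\pi is}$. Then $g^{-1}\partial_sg=2\pi ip$ and $p(g^{-1}\di g)^2=-|z-1|^2p(\di p)^2$. Now use $\int_0^1|z-1|^{2k}ds=\binom{2k}k$.
\end{proof}

\begin{ddd}\label{deffin}
Let $q\in M_N(\Ai)$ be a selfadjoint projection and let $A\in qM_N(\Ai)q$ be selfadjoint. The {\sc truncated $\eta$-form of $A$} on $\Ran q$ is
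$$\eta_\nu(A)=2\cs\big(a\mapsto q\,c(aA)-(1-q),\ \ 0\le a\le1/\nu\big).$$
\end{ddd}

A normal element of $M_N(\A)$ has closed range on $\A^N$ if and only if $0$ is not an accumulation point of its spectrum.

\begin{lem}\label{finite}
Suppose that $A$ has closed range, and let $p_\pm$ be its positive and negative spectral projections. Then $\eta_\nu(A)$ converges for $\nu\to0$, and the limit is $\equiv\ch p_+-\ch p_-$.
\end{lem}

\begin{proof}
Put $e=p_++p_-$, $A_s=(1-s)A+s(p_+-p_-)$ and $\lambda=1/a$. Then
$$c(aA_s)=(\lambda e+1-e+iA_s)(\lambda e+1-e-iA_s)^{-1}$$
is smooth up to $\lambda=0$. This proves convergence. The values at $a=0$ and $a=\infty$ do not depend on $s$, so by Lemma~\ref{stokes}(1) we may assume $A=p_+-p_-$.

Consider the map $(z_1,z_2,z_3)\mapsto z_1p_++z_2p_-+(q-e)+z_3(1-q)$ on the torus. Our path is the image of $(z,\bar z,-1)$, with $z$ in the upper half circle. By Lemma~\ref{stokes}(2), twice its transgression is the transgression of the full loop. That loop is freely homotopic to $(z,1,1)$ followed by $(1,\bar z,1)$. Apply Lemma~\ref{stokes}(1) and (3).
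\end{proof}

\section{The Maslov index of a polygon}\label{secmaslov}

Let $P_j=P(u_j)$, $0\le j<m$, be a polygon, and put $L_j=\Ran P_j=\{(x,u_jx)\}$. On $(\A^{2n})^m$ define
$$\bP=\bigoplus_jP_j,\qquad \bQ=1-\bP,\qquad \bS=2\bP-1,\qquad H=\big(\sgn(j-k)I_0\big)_{j,k}.$$
The complex matrix $H$ is selfadjoint. The {\sc Kashiwara form} is the form on $\bigoplus_jL_j$ given by $h=\bP H\bP$.

For selfadjoint $K$ a multiplication by $1-iK$ verifies
\begin{equation}\label{pm}
\begin{aligned}
1+\bS c(K)&=2(\bP-i\bQ K)(1-iK)^{-1},\\
1-\bS c(K)&=2(\bQ-i\bP K)(1-iK)^{-1}.
\end{aligned}
\end{equation}

\begin{prop}\label{conj}
\begin{enumerate}
\item $\bS c(H)$ is conjugate by a complex unitary to $\bigoplus_jV(P_j,P_{j+1})$.
\item A pair is clean if and only if $1$ is not an accumulation point of the spectrum of $V$.
\item $h$ has closed range if and only if all pairs $(P_j,P_{j+1})$ are clean.
\end{enumerate}
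\end{prop}

\begin{proof}
(1) Define $T$ on $\C^m$ by $(Tx)_j=x_{j+1}$ for $j<m-1$ and $(Tx)_{m-1}=-x_0$. The matrix $E=(\sgn(k-j))_{j,k}$ equals $T+\dots+T^{m-1}$. Since $T^m=-1$, we get $1+E=2(1-T)^{-1}$ and $(1-E)(1+E)^{-1}=-T$.

Decompose according to the eigenspaces of $I_0$ and put $\mathbf u=\diag(u_j)$. Then $iH=\diag(E,-E)$, so $c(H)=\diag(-T^{-1},-T)$. With $J=\diag(1,-T)$,
$$\bS c(H)=\begin{pmatrix}0&-\mathbf u^*T\\-\mathbf uT^{-1}&0\end{pmatrix},\qquad
J\,\bS c(H)\,J^{-1}=\begin{pmatrix}0&\mathbf u^*\\T\mathbf uT^{-1}&0\end{pmatrix}.$$
Finally $T\mathbf uT^{-1}=\diag(u_{j+1})$.

(2) The automorphism $(x,y)\mapsto(x,y-u_0x)$ maps $L_0+L_1$ onto $\A^n\oplus\Ran(u_1-u_0)$. So the pair is clean if and only if the spectrum of $u_0^*u_1$ does not accumulate at $1$. Now use that $V^2=\diag(u_0^*u_1,u_1u_0^*)$ and that $I_0$ conjugates $V$ to $-V$.

(3) We have $\bQ-i\bP H=(1-i\bP H\bQ)(\bQ-ih)$, and the first factor is invertible. By \eqref{pm}, $1-\bS c(H)$ has closed range if and only if $h$ has. Apply (1) and (2).
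\end{proof}

\begin{ddd}
If $h$ has closed range, the {\sc Maslov index} of the polygon is
$$\tau=[1_{(0,\infty)}(h)]-[1_{(-\infty,0)}(h)]\in K_0(\A)\cong K_0(\Ai).$$
\end{ddd}

This is the class of the nonsingular hermitian form induced by $h$ modulo its radical. It depends only on the isomorphism class of the form.

\begin{lem}
For a pairwise transverse triple, $\tau$ is the Maslov index of \cite[\S1.4.2]{w1}.
\end{lem}

\begin{proof}
Write $v\in L_0$ as $v_1+v_2$ with $v_j\in L_j$. The index in \cite{w1} is the class of the form $\langle v_2,I_0w_1\rangle$ on $L_0$. The restriction of $h$ to $L_1\oplus L_2$ is nonsingular, and $(x_1,x_2)\mapsto(x_1,-x_2)$ reverses its sign, so its class is zero. Its $h$-orthogonal complement consists of the vectors $(w,-w_1,w_2)$, $w\in L_0$. There $h$ takes the values $\langle v,I_0(w_1-w_2)\rangle=2\langle v_2,I_0w_1\rangle$.
\end{proof}

For an arbitrary polygon put
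$$Y=\bP-i\bQ H\bP,\qquad \Gamma=Y^*Y=\bP+\bP H\bQ H\bP,$$
$$q=Y\Gamma^{-1}Y^*,\qquad \hat h=Y\Gamma^{-1}h\Gamma^{-1}Y^*,$$
where $\Gamma$ is inverted on $\Ran\bP$. Then $q$ is a selfadjoint projection and $Y^*\hat hY=h$. Thus $Y$ identifies the Kashiwara form with the form given by $\hat h$ on $\Ran q$. The form $\eta_\nu(\hat h)$ is always taken on $\Ran q$.

\chapter{The $\eta$-Form of a Pair}

\section{The heat trace}

Let $D_I=I_0\partial$ on $[0,1]$, with boundary conditions $f(0)\in L_0$ and $f(1)\in L_1$. The substitution $(f_+,f_-)\mapsto(f_+(x),f_-(1-x))$ turns it into
$$D=i\partial,\qquad f(0)=Vf(1).$$
For an exponentially decaying function $\kappa$ on $\R$ put
$$\kappa^V(x,y)=\sum_{l\in\Z}\kappa(x-y+l)V^l,\qquad x,y\in[0,1].$$
This takes convolution to composition of integral kernels, and
\begin{equation}\label{period}
\kappa^V(0,y)=V\kappa^V(1,y),\qquad \kappa^V(x,1)=\kappa^V(x,0)V .
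\end{equation}
By the method of images, $e^{-tD^2}$ has the kernel $k_t=\big((4\pi t)^{-1/2}e^{-x^2/4t}\big)^V$. The subexponential growth of $V^l$ gives, for every $\delta>0$,
\begin{equation}\label{heatest}
|k_t(x,y)|\le C_\delta t^{-1/2}e^{\delta t},\qquad |tDk_t(x,y)|\le C_\delta e^{\delta t}.
\end{equation}
Moreover $|tDk_t(x,x)|\le Ce^{-1/8t}$ for $t\le1$, because the term $l=0$ vanishes.

Let $w:[0,1]\to M_{2n}(\Ai)$ be a smooth path of unitaries. Put $\omega=w^*\di w$ and $V_w=w(0)Vw(1)^*$. Define a measure on $[0,1]$ with values in one-forms by
$$\varrho_w=\omega'(x)\,dx+\vartheta\,\delta_1,$$
$$\vartheta=V^*\di V+V^*\omega(0)V-\omega(1)=w(1)^*\,V_w^*\di V_w\,w(1).$$
Set $F_0(t;w)=\Tr De^{-tD^2}$. For $k\ge1$ set
\begin{multline*}
F_k(t;w)=\int_{t_1+\dots+t_{2k}=t}\ \int_{[0,1]^{2k}}\tr\big[t_1Dk_{t_1}(x_{2k},x_1)\,\varrho_w(dx_1)\,k_{t_2}(x_1,x_2)\\
\cdots k_{t_{2k}}(x_{2k-1},x_{2k})\,\varrho_w(dx_{2k})\big].
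\end{multline*}
By \eqref{heatest} this is continuous in $t>0$, bounded near $0$ and of subexponential growth.

Call a smooth path of unitaries $U=\diag(U_+,U_-):[0,1]\to M_{2n}(\Ai)$ {\sc admissible} if $U(j)P_jU(j)^*$ is a complex matrix for $j=0,1$. As in \cite[\S4.1]{w1} it defines a superconnection $A^U_t=U^*\circ\di\circ U+\sqrt t\,\sigma D_I$, where $\sigma$ is odd and $\sigma^2=1$. Its $\eta$-form is
$$\eta(A^U)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\Tr_\sigma D_Ie^{-(A^U_t)^2}dt ,$$
where $\Tr_\sigma(a+\sigma b)=\Tr a$. Our substitution turns $U$ into $w(x)=\diag(U_+(x),U_-(1-x))$, and
\begin{equation}\label{Vw}
V_w=V\big(U(0)P_0U(0)^*,\,U(1)P_1U(1)^*\big).
\end{equation}
Hence $\vartheta=0$, and the curvature is $tD^2+\sqrt t\,\sigma\,i\omega'$. The Volterra series of \cite[\S4.1.1]{w1} gives
\begin{equation}\label{volterra}
\Tr_\sigma D_Ie^{-(A^U_t)^2}=\sum_{k\ge0}t^{-k}F_k(t;w).
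\end{equation}
Indeed, the sign $(-1)^k$ in that series cancels against $i^{2k}$. Under the trace the first and the last heat kernel merge into one, which produces the weight $t_1$.

\begin{prop}
Let $U_\ve$ be admissible and equal to $1$ on $[\ve,1-\ve]$. Assume that the measures $\varrho_{w_\ve}$ have uniformly bounded variation, as happens when one path is compressed towards the end points. Then for every $t>0$
$$\lim_{\ve\to0}\Tr_\sigma D_Ie^{-(A_t^{U_\ve})^2}=\sum_kt^{-k}F_k(t;1).$$
\end{prop}

\begin{proof}
The measure $\varrho_{w_\ve}$ has mass $-\omega_\ve(0)$ on $[0,\ve]$ and mass $\omega_\ve(1)$ on $[1-\ve,1]$, and it vanishes elsewhere. For fixed positive $t_1,\dots,t_{2k}$ the kernels are uniformly continuous. So up to $o(1)$ we may put these masses at $0$ and $1$. By \eqref{period} they then act as the single mass $\omega_\ve(1)-V^*\omega_\ve(0)V$ at $1$. This equals $V^*\di V$, since $\vartheta=0$. On the other hand $\varrho_1=V^*\di V\,\delta_1$. Dominated convergence on the simplex, using \eqref{heatest}, finishes the proof.
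\end{proof}

The limit makes sense whether or not such paths $U_\ve$ exist. From now on the parameters $\nu$, $r$ and $\mu$ are related by
$$r=e^{-\mu}=\frac{1-\nu}{1+\nu}.$$

\begin{ddd}\label{defeta}
Let $\chi_k(x)=\Gamma(k+\frac12)^{-1}\int_x^\infty y^{k-1/2}e^{-y}dy$. The {\sc truncated $\eta$-form} of a pair is
$$\eta_\nu(P_0,P_1)=\frac1{\sqrt\pi}\sum_k\int_0^\infty t^{-k-1/2}F_k(t;1)\,\chi_k(\mu^2t)\,dt .$$
The {\sc $\eta$-form} $\eta(P_0,P_1)$ is the same expression without the factors $\chi_k$, if it converges.
\end{ddd}

The truncated integrals always converge absolutely, because $F_k(t;1)=O(e^{-1/8t})$ for $t\to0$. The function $\chi_k$ decreases from $1$ to $0$. Hence $\eta_\nu\to\eta$ whenever $\eta$ exists.

\section{The closed formula}

The kernels of $G=(D^2+\mu^2)^{-1}$ and of $DG^2$ are
\begin{equation}\label{green}
G=\Big(\frac{e^{-\mu|x|}}{2\mu}\Big)^V,\qquad DG^2=\Big(\frac{-ixe^{-\mu|x|}}{4\mu}\Big)^V .
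\end{equation}
Put $\Phi_k(\mu;w)=\mu^{2k}\int_0^\infty e^{-t\mu^2}F_k(t;w)\,dt$. The Laplace transform turns the integral over the simplex into a product, so
\begin{equation}\label{Phi}
\Phi_k(\mu;w)=\mu^{2k}\Tr\big[DG^2\varrho_w(G\varrho_w)^{2k-1}\big],\qquad k\ge1 .
\end{equation}
By \eqref{green} this extends holomorphically to $\operatorname{Re}\mu>0$. We have
$$t^{-k-1/2}\chi_k(\mu_0^2t)=\frac2{\Gamma(k+\frac12)}\int_{\mu_0}^\infty\mu^{2k}e^{-t\mu^2}d\mu,\qquad \Gamma(k+\tfrac12)=\frac{\sqrt\pi\,(2k)!}{4^kk!}.$$
Therefore, for $\mu_0\ge0$ and whenever the left hand side converges absolutely,
\begin{equation}\label{laplace}
\frac1{\sqrt\pi}\int_0^\infty t^{-k-1/2}F_k(t;w)\chi_k(\mu_0^2t)\,dt=\frac{2\cdot4^kk!}{\pi(2k)!}\int_{\mu_0}^\infty\Phi_k(\mu;w)\,d\mu .
\end{equation}

Write $\psi_r(V)=(V-r)(1-rV)^{-1}$.

\begin{prop}\label{closed}
For every pair, $\eta_\nu(P_0,P_1)$ is given by the formula of Theorem~A, and it equals $2\cs\big(s\mapsto\psi_s(V),\ 0\le s\le r\big)$.
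\end{prop}

\begin{proof}
Summing the series in \eqref{green} gives
$$\mu G(1,1)=\tfrac12(1-r^2)\Delta_r^{-1},\qquad \mu DG^2(1,1)=\tfrac r{4i}(1-r^2)(V-V^*)\Delta_r^{-2}.$$
Since $\varrho_1=V^*\di V\,\delta_1$, formula \eqref{Phi} becomes
\begin{equation}\label{Phione}
\Phi_k(\mu;1)=\frac{r\,(1-r^2)^{2k}}{2i\cdot4^k}\tr\Big[(V-V^*)\Delta_r^{-1}\big(\Delta_r^{-1}V^*\di V\big)^{2k}\Big].
\end{equation}
This also holds for $k=0$, because $\Phi_0=\frac1{2i}\sum_{l\ge1}r^l\tr(V^l-V^{-l})$. Insert \eqref{Phione} in \eqref{laplace} and use $r\,d\mu=-dr$. This gives the formula of Theorem~A.

The identification with the transgression follows from
$$\psi_r^{-1}\partial_r\psi_r=(V-V^*)\Delta_r^{-1},$$
$$(1-rV)^{-1}\big(\psi_r^{-1}\di\psi_r\big)(1-rV)=(1-r^2)\Delta_r^{-1}V^*\di V .\qedhere$$
\end{proof}

Suppose that the pair is clean, and let $p\in M_{2n}(\Ai)$ be the spectral projection of $V$ at $1$, which may be zero. As $V$ is normal, $Vp=p$. Hence
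\begin{equation}\label{pole}
(1-rV^{\pm1})^{-1}=\frac p{1-r}+\text{a function holomorphic near }r=1 .
\end{equation}
In particular $\psi_r(V)$ is holomorphic near $r=1$, with $\psi_1(V)=2p-1$. So the integral in Theorem~A makes sense for $r=1$. The convergence of the time integral is proved in Prop.~\ref{conv} below.

\section{Convergence and dependence on the superconnection}\label{secgauge}

The resolvents $G_\pm=(\mu\mp iD)^{-1}$ have the kernels $(e^{-\mu|x|}1_{\pm x>0})^V$, that is,
\begin{align*}
G_+(x,y)&=e^{-\mu(x-y)}\big((1-rV)^{-1}-1_{x<y}\big),\\
G_-(x,y)&=e^{\mu(x-y)}\big((1-rV^*)^{-1}-1_{x>y}\big).
\end{align*}
They satisfy $G_+G_-=G_-G_+=G$ and $G_++G_-=2\mu G$. The Cayley transform of $wDw^*$ and its inverse are
$$C_w=w(2\mu G_+-1)w^*,\qquad C_w^{-1}=w(2\mu G_--1)w^*.$$
We work in the algebra of bounded integral kernels with a unit adjoined, and we let $\di$ act on the values of a kernel. The trace $\Tr$ is defined on products of at least two kernels, and it is graded cyclic by Fubini's theorem. Hence Lemma~\ref{stokes}(1),(2) apply to the terms with $k\ge1$ of the odd Chern character of $C_w$.

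\begin{lem}\label{cayley}
We have $C_w^{-1}\di C_w=2\mu\,wG_-\varrho_wG_+w^*$. For $k\ge1$,
$$\Tr\big[C_w^{-1}\partial_\mu C_w\,(C_w^{-1}\di C_w)^{2k}\big]=-2i\cdot4^k\,\Phi_k(\mu;w).$$
\end{lem}

\begin{proof}
Let $0<x,y<1$ and $x\ne y$. Differentiating the explicit kernel gives
$$\di G_+(x,y)=G_+(x,1)\,V^*\di V\,G_+(1,y).$$
Next consider $z\mapsto G_+(x,z)\omega(z)G_+(z,y)$. The first factor jumps by $-1$ at $z=x$, and the last factor jumps by $1$ at $z=y$. Elsewhere the derivative of the product is $G_+(x,z)\omega'(z)G_+(z,y)$. Integrating over $[0,1]$ and using \eqref{period}, we obtain
\begin{multline*}
\omega(x)G_+(x,y)-G_+(x,y)\omega(y)\\
=(G_+\omega'G_+)(x,y)+G_+(x,1)\big(V^*\omega(0)V-\omega(1)\big)G_+(1,y).
\end{multline*}
The sum of the two equations says that $\di(wG_+w^*)=wG_+\varrho_wG_+w^*$. As $(2\mu G_--1)G_+=G_-$, the first claim follows. The second follows from the first, from \eqref{Phi}, and from $C_w^{-1}\partial_\mu C_w=w(G_--G_+)w^*=-2i\,wDGw^*$.
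\end{proof}

\begin{prop}\label{conv}
Let the pair be clean, and let $w$ be arbitrary. Then
$$|\Phi_k(\mu;w)|\le C(1+|\mu|)^{-2}\qquad\text{for }|\arg\mu|\le\pi/3,$$
and $t^{-k-1/2}F_k(t;w)$ is absolutely integrable on $(0,\infty)$.
\end{prop}

\begin{proof}
For $k=0$ the bound follows from \eqref{Phione} and \eqref{pole}. Let $k\ge1$. By \eqref{pole} the kernels $\mu G_\pm$ are holomorphic near $\mu=0$. So $\Phi_k$ is bounded there, by Lemma~\ref{cayley}.

For $|\mu|\ge1$ in the sector, \eqref{green} shows that the kernels $\mu G$ and $\mu^2DG^2$ are uniformly bounded. Their $L^1$-norms in either variable are $O(|\mu|^{-1})$. Split each $\varrho_w$ in \eqref{Phi} into its density and its atom. A term containing at least one density is then $O(|\mu|^{-2})$. The term containing only atoms has the factor $DG^2(1,1)$, which is exponentially small. This proves the bound.

By Lemma~\ref{tauber}, $|t^{-k-1/2}F_k(t;w)|\le C\min(t^{-1/2},t^{-3/2})$.
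\end{proof}

This completes the proof of Theorem~A. It also shows that $\eta(A^U)$ exists for all clean pairs and all admissible $U$.

\begin{theorem}\label{gauge}
Let the pair be clean, and let $U$ be admissible with $U(\frac12)=1$. Put $U_s(x)=U(\frac12+s(x-\frac12))$ for $0\le s\le1$, and define paths $v_0,v_1$ by $U_s(j)P_jU_s(j)^*=P(v_j(s))$. Then
$$\eta(A^U)\equiv\eta(P_0,P_1)+2\cs_+(v_0)-2\cs_+(v_1).$$
\end{theorem}

\begin{proof}
In degree zero there is nothing to prove. Let $w_s$ correspond to $U_s$, so that $w_0=1$. Define $\eta(s)$ as the sum over $k\ge1$ of $\pi^{-1/2}\int_0^\infty t^{-k-1/2}F_k(t;w_s)dt$. Then $\eta(0)$ and $\eta(1)$ are the parts of positive degree of $\eta(P_0,P_1)$ and $\eta(A^U)$. By \eqref{laplace} and Lemma~\ref{cayley}, $\eta(s)$ is twice the transgression $\cs_+$ of $C_{w_s}(\mu)$, with $\mu$ running from $\infty$ to $0$.

Apply Lemma~\ref{stokes}(1) to $C_{w_s}(\mu)$ on the rectangle $0\le s\le1$, $0\le\mu\le M$. Lemma~\ref{cayley} and the estimate of Prop.~\ref{conv} remain true when $\di$ is replaced by $\mathbf d=\di+ds\,\partial_s$. So the surface integral converges for $M\to\infty$.

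By \eqref{pole}, at $\mu=0$ the kernel $\mu G_+$ is the constant $p$, which defines a projection. Hence $C_{w_s}(0)$ is an involution, and this edge contributes nothing.

On the edge $\mu=M$ we have $\Tr(C^{-1}\mathbf dC)^{2k+1}=\Tr(2\mu G\varrho)^{2k+1}$, with $\varrho$ formed by means of $\mathbf d$. The kernel $2\mu G(x,y)$ is bounded. For $\mu\to\infty$ it tends to $0$ if $x-y\notin\Z$, and to $1$ if $x=y$. By dominated convergence only the atoms survive. The limit is $\tr\vartheta^{2k+1}=\tr(V_{w_s}^*\mathbf dV_{w_s})^{2k+1}$. Therefore
$$\eta(1)\equiv\eta(0)-2\cs_+(s\mapsto V_{w_s}).$$
By \eqref{Vw}, $V_{w_s}^*\mathbf dV_{w_s}=\diag(v_1^*\mathbf dv_1,\,v_0\mathbf dv_0^*)$. So $\cs(V_{w_s})=\cs(v_1)-\cs(v_0)$.
\end{proof}

\begin{cor}\label{dependence}
\begin{enumerate}
\item Let $(P_0,P_1)=(P(1),P(-1))$, and let $p\in M_n(\Ai)$ be any selfadjoint projection. Let $\chi$ be a smooth real function, equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. Put $U_\ve(x)=\diag(1,e^{2\pi i\chi(x/\ve)}p+1-p)$. Then for all $\ve<\frac12$
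$$\eta(A^{U_\ve})\equiv2(\ch p-\tr p),$$
whereas $U=1$ gives the $\eta$-form $0$.
\item Let all consecutive pairs of a polygon be clean. Suppose that $W_j$ is a smooth path of unitaries on $[0,\frac12]$ which commutes with $I_0$, equals $1$ near $\frac12$, and makes $W_j(0)P_jW_j(0)^*$ a complex matrix. Let $U^j(x)$ be $W_j(x)$ for $x\le\frac12$ and $W_{j+1}(1-x)$ for $x\ge\frac12$. Then
$$\sum_j\eta(A^{U^j})\equiv\sum_j\eta(P_j,P_{j+1}).$$
\end{enumerate}
\end{cor}

\begin{proof}
In (1), $v_1$ is constant, $v_0$ is the loop of Lemma~\ref{stokes}(3), and $\eta(P_0,P_1)=0$. In (2) every path $v$ occurs once with each sign.
\end{proof}

For the Bott projection over $C^\infty(S^2)$ the form in (1) is not exact. The paths in (2) are those used in \cite[Prop.~2.1.3]{w1}, after the normalization $P_0=P(1)$ made there.

\chapter{The Maslov Formula}

\section{A family of unitaries}

Fix an arbitrary polygon. Decompose $H=h+H_1+H_2$, where $H_1=\bP H\bQ+\bQ H\bP$ and $H_2=\bQ H\bQ$. For $(a,t,b)\in\R^3$ put
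$$K=ah+tH_1+bH_2,\qquad g(a,t,b)=\bS\,c(K).$$
This is a smooth family of unitaries over $\Ai$ on the whole of $\R^3$. It contains the paths belonging to both sides of the Maslov formula.

\begin{lem}\label{family}
\begin{enumerate}
\item $g(1/\nu,1,\nu)=\psi_r(\bS c(H))$ for $0<\nu\le1$.
\item $g(a,1,0)=q\,c(a\hat h)-(1-q)$.
\item The transgression of $g$ vanishes on the segments from the origin to $(0,1,0)$ and to $(1,1,1)$.
\item $\|g^{-1}\partial_bg\|\le2\|H\|$ in the $C^*$-norm.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A unitary $X$ is determined by the submodule $\{((1+X)x,(1-X)x)\}$. Since
$$1\pm\psi_r(X)=(1\mp r)(1\pm X)(1-rX)^{-1},$$
passing from $X$ to $\psi_r(X)$ multiplies the first component of this submodule by $\nu$.

At $(1/\nu,1,\nu)$ we have $K=\Lambda H\Lambda$ with $\Lambda=\nu^{-1/2}\bP+\nu^{1/2}\bQ$. Thus
$$\bP-i\bQ K=\nu^{1/2}(\bP-i\bQ H)\Lambda,\qquad \bQ-i\bP K=\nu^{-1/2}(\bQ-i\bP H)\Lambda .$$
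By \eqref{pm}, passing from $\bS c(H)$ to $\bS c(K)$ has the same effect on the submodule.

(2) Here $K=ah+H_1$, so $\bP-i\bQ K=Y$. Eliminating $\bQ x$ from $(1-iK)x=y$ gives $(\Gamma-iah)\bP x=Y^*y$. By \eqref{pm}, $1+g=2Y(\Gamma-iah)^{-1}Y^*$. Since $(q-ia\hat h)Y=Y\Gamma^{-1}(\Gamma-iah)$, this equals $2q(1-ia\hat h)^{-1}$, as claimed.

(3) As $H_1$ anticommutes with $\bS$, each $g(0,t,0)$ is an involution. On the second segment $g=\bS c(sH)$, and $c(sH)$ is a complex matrix. The integrand of $\cs$ in degree $2k$ is therefore a multiple of
$$\tr\big[H(1+s^2H^2)^{-1}(\bS\,\di\bS)^{2k}\big].$$
In the notation of the proof of Prop.~\ref{conj}, $H(1+s^2H^2)^{-1}=-I_0\otimes E(1-s^2E^2)^{-1}$. The matrix $E(1-s^2E^2)^{-1}$ is real and antisymmetric, so its diagonal vanishes. But $\bS\,\di\bS$ is block diagonal with respect to $j\in\Z/m$. Hence the trace is zero.

(4) We have $g^{-1}\partial_bg=2i(1+iK)^{-1}H_2(1-iK)^{-1}$.
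\end{proof}

\section{The identity and the case of closed range}

Let $\Sigma_\nu\subset\R^3$ be the union of the triangle with vertices $(0,0,0)$, $(0,1,0)$, $(1,1,1)$ and the plane region
$$\{(a,1,b):\ 0\le a\le1/\nu,\ \ 0\le b\le\min(a,1/a)\}.$$
Orient it so that its boundary runs through
$$(0,0,0)\to(0,1,0)\to(1/\nu,1,0)\to(1/\nu,1,\nu)\to(1,1,1)\to(0,0,0).$$
The fourth piece is an arc of the hyperbola $ab=1$, and the others are segments. Define
\begin{equation}\label{rem}
\RM_\nu=2\cs\big(b\mapsto g(1/\nu,1,b),\ 0\le b\le\nu\big),\qquad \beta_\nu=2\int_{\Sigma_\nu}\ch(g).
\end{equation}

\begin{proof}[Proof of the identity in Theorem B]
The first and the last piece of the boundary contribute nothing, by Lemma~\ref{family}(3). The second contributes $\frac12\eta_\nu(\hat h)$, by Lemma~\ref{family}(2). The third contributes $\frac12\RM_\nu$. The fourth contributes $-\frac12\sum_j\eta_\nu(P_j,P_{j+1})$, by Lemma~\ref{family}(1), Prop.~\ref{conj}(1) and Prop.~\ref{closed}. By Lemma~\ref{stokes}(1) the total is $-\frac12\di\beta_\nu$.
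\end{proof}

\begin{proof}[Proof of Theorem B(1)]
The equivalence is Prop.~\ref{conj}(3). Suppose that $h$ has closed range, and let $e\in M_{2nm}(\Ai)$ be the projection onto its range. Put $\lambda=1/a$ and $K'=H_1+bH_2$. For $t=1$,
$$(\lambda e+1-e)(1-iK)=(\lambda e+1-e)(1-iK')-ih=:X(\lambda,b).$$
The matrix $X(0,b)$ is block triangular with respect to $e$. Its diagonal blocks $-ih$ and $(1-e)(1-iK')(1-e)$ are invertible. Hence
$$(1-iK)^{-1}=X(\lambda,b)^{-1}(\lambda e+1-e)$$
is smooth up to $\lambda=0$, and so is $g$.

In the coordinates $(\lambda,b)$ the part $a\ge1$ of $\Sigma_\nu$ lies in the compact triangle $0\le b\le\lambda\le1$. Consequently $\beta_\nu$ converges and $\RM_\nu=O(\nu)$. Now use Theorem~A and Lemma~\ref{finite}. Since $\hat h$ represents the Kashiwara form, the difference of its positive and negative spectral projections has the class $\tau$.
\end{proof}

By Cor.~\ref{dependence}(2) the formula also holds for the forms $\eta(A^{U^j})$ of compatible superconnections.

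\section{The remainder for arbitrary polygons}

We extend traces to matrices and, normally, to the enveloping von Neumann algebra of $\A$.

\begin{proof}[Proof of Theorem B(2)]
By Lemma~\ref{family}(4), $\phi(\RM_\nu)=O(\nu)$. By bounded convergence,
$$\phi(\eta_\nu(\hat h))=\tfrac2\pi\,\phi(\arctan(\hat h/\nu))\longrightarrow\phi(\sgn\hat h).$$
As $Y^*\hat hY=h$, the positive spectral projections of $h$ and $\hat h$ are equivalent in the von Neumann algebra, and so are the negative ones. Thus $\phi(\sgn\hat h)=\phi(\sgn h)$.

The degree zero part of $\eta_\nu(P_0,P_1)$ is $\tr f_r(V)$, where $\pi f_r(z)$ is the angle through which $\psi_s(z)$ turns for $0\le s\le r$. The functions $f_r$ are bounded by $1$. They converge pointwise to the function $f$ with $f(1)=0$ and $f(e^{ix})=1-x/\pi$ for $0<x<2\pi$. So each limit on the right hand side exists.
\end{proof}

Since $f(z)+f(-z)=f(z^2)$, the result can be written as $\phi(\sgn h)=\sum_j\phi(f(u_j^*u_{j+1}))$.

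\begin{proof}[Proof of Theorem B(3)]
Cover $B$ by finitely many closed coordinate cubes. Let $a=1/\nu$, $t=1$ and $0\le b\le\nu$. Every $C^l$-norm of $K$ is then $O(a)$. By Lemma~\ref{family}(4) and $g=\bS c(K)$, the integrand of $\RM_\nu$ is a finite sum of terms
$$\alpha\wedge dc_1\wedge\dots\wedge dc_p,\qquad p\ge0.$$
Here $\alpha$ is a uniformly bounded form, and the $c_i$ are real or imaginary parts of entries of $c(K)$. By Lemma~\ref{volume} the integrand has $L^1$-norm $O(\nu^{-\ve})$, uniformly in $b$. The interval of integration has length $\nu$, which gives the estimate.

Now let the data be real analytic. Each of $\eta_\nu(P_j,P_{j+1})$, $\eta_\nu(\hat h)$ and $\beta_\nu$ is an integral of the odd Chern character of a family of unitaries over a part of a fixed semialgebraic curve or surface $\Sigma$. These parts exhaust $\Sigma$ as $\nu\to0$. On the product of $\Sigma$ with a coordinate cube, the family is a rational function of the parameters and of analytic functions on the cube. The coefficients of the integrand are combinations, with bounded coefficients, of Jacobians of maps whose components are real coordinates of the unitary or of the cube. These Jacobians are integrable by Lemma~\ref{analytic}. Hence the three forms converge in $L^1(B)$, and the identity of Theorem~B passes to the limit.
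\end{proof}

For noncommutative algebras the gap at zero can be replaced by a bound on the spectral density. Let $k\ge1$, and let $\delta_1,\dots,\delta_{2k}$ be commuting continuous derivations of $\Ai$. Let $\phi$ be a bounded positive trace with $\phi\circ\delta_j=0$ for all $j$. Then
$$\Psi(a_0\di a_1\cdots\di a_{2k})=\sum_{\pi\in S_{2k}}\sgn(\pi)\,\phi(a_0\,\delta_{\pi(1)}a_1\cdots\delta_{\pi(2k)}a_{2k})$$
vanishes on supercommutators and on exact forms.

\begin{prop}\label{density}
If $\phi(\bP1_{[-x,x]}(h))=o(x^{2k-1})$ for $x\to0$, then
$$\sum_j\Psi(\eta_\nu(P_j,P_{j+1}))-\Psi(\eta_\nu(\hat h))\longrightarrow0\qquad(\nu\to0).$$
\end{prop}

\begin{proof}
Let $a=1/\nu$, $t=1$ and $0\le b\le\nu$. Put $Z=(1-iK)^{-1}$ and $N=\bP(1-iah)^{-1}$. As $K-ah$ is uniformly bounded, so are $ahZ$ and $Zah$. Hence $\bP Z=N\cdot O(1)$ and $Z\bP=O(1)\cdot N$. Moreover
$$\delta_jh=(\delta_j\bP)h+\bP(\delta_jh)\bP+h(\delta_j\bP).$$
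It follows that $\delta_jg=O(1)+2ia\,\bS Z\bP(\delta_jh)\bP Z$. In the noncommutative $L^p$-norms of $\phi$ this gives $\|\delta_jg\|_{2k}\le C(1+a\|N\|_{4k}^2)$. By H\"older's inequality and Lemma~\ref{family}(4),
$$|\Psi(\RM_\nu)|\le C\nu\Big(1+a^{2k}\phi\big(\bP(1+a^2h^2)^{-2k}\big)\Big).$$
Integration by parts in the spectral measure shows that the last trace is $o(a^{1-2k})$. So $\Psi(\RM_\nu)\to0$.
\end{proof}

\section{A divergent example}

\begin{proof}[Proof of Theorem C]
Choose pairwise disjoint open discs $B_l'\subset B$, $l\ge1$, and closed discs $B_l\subset B_l'$. Let $\zeta_l\in C_c^\infty(B_l')$ be real and equal to $1$ on $B_l$. Let $q_l:B\to M_2(\C)$ be a smooth selfadjoint projection of rank one which is constant outside $B_l$ and has degree one as a map to $\C P^1$. Then $\kappa=\int_B\ch q_l$ is nonzero and independent of $l$.

Let $J_l(\nu,\ve)$ be the integral over $B$ of the sum of the three truncated $\eta$-forms of the triple $(P(1),P(e^{i\ve q_l}),P(-1))$. For fixed $\nu$ we have $J_l(\nu,\ve)\to0$ as $\ve\to0$, by Theorem~A.

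For fixed $0<\ve<\pi$ all three pairs are clean. The Kashiwara form is $h'\otimes q_l+h''\otimes(1-q_l)$, where $h'$ and $h''$ belong to the scalar triples $(1,e^{i\ve},-1)$ and $(1,1,-1)$. By Theorem~B(2) their signatures are $1$ and $0$. Hence $\tau=[q_l]$, and $J_l(\nu,\ve)\to\kappa$ as $\nu\to0$, by Theorem~B(1).

We choose $\ve_l$ and $\nu_l$ inductively. First take $0<\ve_l<1$ so small that
$$\|\ve_l\zeta_lq_l\|_{C^l}\le2^{-l}\qquad\text{and}\qquad|J_l(\nu_j,\ve_l)|\le2^{-l}\ \text{ for }j<l.$$
Then take $\nu_l<1/l$ so small that $|J_j(\nu_l,\ve_j)-\kappa|\le2^{-j}$ for $j\le l$.

The unitary $u=\exp(i\sum_l\ve_l\zeta_lq_l)$ is smooth. Consider the triple $(P(1),P(u),P(-1))$. Outside the discs $B_l$ the derivative of $u$ has rank at most one, so the two-forms of Theorem~A vanish there. On $B_l$ we have $u=e^{i\ve_lq_l}$. The integral of the sum of the truncated $\eta$-forms at $\nu=\nu_l$ is therefore $\sum_jJ_j(\nu_l,\ve_j)$. This differs from $l\kappa$ by at most $1$.
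\end{proof}

Since $\chi_1$ is monotone, integration by parts shows that a sharp cutoff in time gives unbounded integrals as well.

\chapter{Techniques}

\section{Inversion of the Laplace transform}

\begin{lem}\label{tauber}
Let $F$ be a continuous function on $(0,\infty)$ with values in a Banach space, such that $e^{-\delta t}F$ is integrable for all $\delta>0$. Suppose that $\Phi(\mu)=\mu^{2k}\int_0^\infty e^{-t\mu^2}F(t)dt$ extends holomorphically to $\operatorname{Re}\mu>0$, and that $|\Phi(\mu)|\le C(1+|\mu|)^{-2}$ for $|\arg\mu|\le\pi/3$. Then $|F(t)|\le C't^{k-1}\min(1,t)$.
\end{lem}

\begin{proof}
Let $\gamma$ consist of an arc $|z|=\rho$, $|\arg z|\le2\pi/3$, and the two rays leaving its end points radially, oriented upwards. The function
$$\frac1{2\pi i}\int_\gamma e^{tz}z^{-k}\Phi(\sqrt z)\,dz$$
does not depend on $\rho>0$. By the theorems of Fubini and Cauchy its Laplace transform is $z^{-k}\Phi(\sqrt z)$. So it equals $F(t)$. Take $\rho=1/t$. Then $|z^{-k}\Phi(\sqrt z)|\le Ct^k\min(1,t)$ on $\gamma$, and $\int_\gamma|e^{tz}||dz|$ is a constant multiple of $1/t$.
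\end{proof}

\section{Volume estimates}

We use the area formula in the following form. Let $f$ be a $C^1$-map from an open subset of $\R^n$ to a bounded set $X\subset\R^n$. If every point has at most $M$ preimages at which $\det Df\ne0$, then $\int|\det Df|\le M\operatorname{vol}(X)$.

\begin{lem}\label{volume}
Given $n,N$ and $\ve>0$, there are $l$ and $C$ with the following property. Let $K$ be a smooth map from $[0,1]^n$ to the hermitian $N\times N$-matrices, with $\|K\|_{C^{l+1}}\le a$ for some $a\ge1$. If $c_1,\dots,c_p$ are real or imaginary parts of entries of $c(K)$, then
$$\int_{[0,1]^n}|dc_1\wedge\dots\wedge dc_p|\le Ca^\ve .$$
\end{lem}

\begin{proof}
We may assume $p\le n$. Choose $l\ge n(n+1)/\ve$. Divide the cube into at most $2^na^\ve$ cubes of side $\delta\le a^{-\ve/n}$. On one of them let $\tilde K$ be the Taylor polynomial of $K$ of degree $l$ at the centre, and define $\tilde c_i$ accordingly. Then $\|K-\tilde K\|_{C^1}\le Ca\delta^l$.

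The Cayley transform has bounded first and second derivatives on the hermitian matrices. Hence $|dc_i|,|d\tilde c_i|\le Ca$ and $|dc_i-d\tilde c_i|\le Ca^2\delta^l$. The two wedge products therefore differ by at most $Ca^{n+1}\delta^l\le C$.

Up to sign, each coefficient of $d\tilde c_1\wedge\dots\wedge d\tilde c_p$ is the Jacobian of a map $(\tilde c_1,\dots,\tilde c_p,x_{i_1},\dots,x_{i_{n-p}})$ with values in $[-1,1]^n$. This map is rational, and its degree is bounded in terms of $l$ and $N$. By B\'ezout's theorem the number of nondegenerate preimages of a point is bounded in terms of $l$, $N$ and $n$. By the area formula each small cube contributes at most a constant.
\end{proof}

\begin{lem}\label{analytic}
Let $O\subset\R^n$ be open, possibly unbounded, and let $f:O\to\R^n$ be a bounded $C^1$-map with globally subanalytic graph. Then $\det Df$ is integrable on $O$.
\end{lem}

\begin{proof}
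The fibres of a globally subanalytic map have a uniformly bounded number of connected components. This is Gabrielov's finiteness property, in the form given in \cite{vdd}. Nondegenerate preimages are isolated points of the fibres, so the area formula applies.
\end{proof}

\backmatter
\end{document}
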